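\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Nt}{\tilde{N}}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{A direct existence proof for the quadratic BSDE with jumps of exponential utility maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Morlais's existence theorem for the quadratic BSDE associated with constrained exponential utility maximization, when the L\'evy measure may have infinite mass. The logarithm of the value process satisfies the equation up to a nondecreasing process, and Jensen's inequality shows that this process is zero. The proof involves no approximating equations and no existence, comparison or stability theorem for BSDEs. It treats bounded and unbounded terminal conditions together, and it applies to any constraint set containing the origin.
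\end{abstract}

\section{Introduction}

This paper is concerned with the backward stochastic differential equation (BSDE) that describes exponential utility maximization under portfolio constraints in a market with jumps. The equation was derived in \cite{HIM} for a Brownian market, and versions with jumps were studied in \cite{Bech} and \cite{Mor09}. Morlais \cite{Mor} proved that it has a solution when the L\'evy measure is infinite. Her proof truncates the generator and the measure, and passes to the limit as in \cite{Kob} for small terminal conditions. A bounded terminal condition is then cut into small pieces, which requires a second stability result. A third one, combined with the localization of \cite{BH}, completes the theorem.

Wider classes of equations have since been treated by duality \cite{LS}, by fixed points and splitting \cite{KPZ}, and by approximation and stability \cite{EMN,FT,BBK,MSa}. Truncation followed by a stability theorem is still the method of the recent paper \cite{ADK}.

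The closest work to ours is that of Lim and Quenez \cite{LQ}, on a market with default. For compact constraints they have the shortest argument we know of: the exponential of the solution satisfies a Lipschitz BSDE. That argument uses the existence theorem for Lipschitz BSDEs, a comparison theorem with jumps and a measurable selection. In the present model, the Lipschitz property would also require a uniform bound on the $L^2$ norm of the jump coefficient. When the L\'evy measure is infinite, such a bound does not follow from the boundedness of the coefficient. Without compactness, Lim and Quenez show by dynamic programming that the value process is a subsolution, that is, a solution up to a monotone process. For bounded coefficients they also show that it is a solution, and a limit of solutions of Lipschitz BSDEs.

We follow the dynamic programming route. Our Steps 1 and 2, which lead to a subsolution, are the classical ones of \cite{EK} and \cite{LQ}. To remove the monotone process one usually approximates the equation or, as in \cite{MSc} and \cite{Nutz}, starts from a primal or dual optimizer. Our contribution is Step 3, which does neither. It shows that a nonzero monotone process would let the investor take on an arbitrarily large extra liability at no cost, which Jensen's inequality forbids. Nearly optimal controls are an old tool, and the inequality is the easy half of the entropy duality of \cite{six}, but we have not seen them combined for this purpose. The resulting existence proof uses only textbook stochastic calculus.

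Section 2 presents the model. Section 3 contains the existence theorem and its proof, and Section 4 solves the utility maximization problem. Two routine computations are carried out in the appendix.

\section{The model and preliminaries}

Fix $T>0$. Let $W$ be a one-dimensional Brownian motion and $N$ an independent Poisson random measure on $[0,T]\times(\R\setminus\{0\})$ with compensator $n(dx)ds$. The L\'evy measure $n$ may have infinite mass. We write $\Nt$ for the compensated measure and $\|u\|$ for the norm of $L^2(n)$. The completed filtration $(\F_t)$ generated by $W$ and $N$ is right-continuous, and $\F_0$ is trivial. For a c\`adl\`ag process $Y$ we put $Y^*=\sup_{t\le T}|Y_t|$.

We recall two standard facts (see \cite[Chapters I and III]{JS}).
\begin{itemize}
\item[(a)] A semimartingale $Y$ with $Y^*\in L^1$ is, in a unique way, the sum of $Y_0$, a local martingale and a predictable c\`adl\`ag process of finite variation, both null at $0$. The latter process is locally bounded. It is nondecreasing if $Y$ is a submartingale.
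\item[(b)] A locally square integrable martingale null at $0$ can be written $M=Z\cdot W+U\cdot\Nt$ with $Z$ and $U$ predictable. Moreover $\langle M\rangle_t=\int_0^t(|Z_s|^2+\|U_s\|^2)ds<\infty$.
\end{itemize}

\subsection{Notation for BSDEs}

The space $\mathcal S^p$, $0<p\le\infty$, consists of the adapted c\`adl\`ag processes with $Y^*\in L^p$. The spaces $L^2(W)$ and $L^2(\Nt)$ consist of the predictable $Z$ and $U$ with $\E\int_0^T|Z_s|^2ds<\infty$ and $\E\int_0^T\|U_s\|^2ds<\infty$. We denote by $L^{\exp}$ the vector space of $\F_T$-measurable variables $\xi$ with $\E e^{k|\xi|}<\infty$ for every $k>0$.

A solution of the BSDE with parameters $(f,B)$ is a triple $(Y,Z,U)$, with $Y$ adapted and c\`adl\`ag and $(Z,U)$ as in (b), such that $\int_0^T|f(s,Z_s,U_s)|ds<\infty$ a.s. and
\[
Y_t=B+\int_t^T f(s,Z_s,U_s)ds-\int_t^T Z_sdW_s-\int_t^T\!\!\int U_s(x)\Nt(ds,dx),\qquad t\le T.
\]

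\subsection{The market}

The market is that of \cite{Mor}. The interest rate is zero, and the stock satisfies $dS_t=S_{t-}dR_t$, where
\[
R_t=\int_0^t b_sds+\int_0^t\sigma_sdW_s+\int_0^t\!\!\int\beta_s(x)\Nt(ds,dx).
\]
Here $\sigma\ne0$, $\beta>-1$, and $b$, $\sigma$, $\beta$ and $\theta=b/\sigma$ are predictable and bounded. For bounded $\beta$, the last integral is defined exactly when $\int_0^T\|\beta_s\|^2ds<\infty$ a.s., and we require nothing more. We fix a risk aversion $\alpha>0$ and a constraint set $\C\subset\R$ with $0\in\C$.\footnote{In \cite{Mor}, $\C$ is moreover compact. The condition $0\in\C$ is used there in Section 3.3.1. It is also forced by the standing assumption $(H_1)$ of that paper, taken at $(z,u)=(-\theta_s/\alpha,0)$.}

\begin{definition}
The gain of a bounded predictable process $\pi$ is $X^\pi=\pi\cdot R$. We denote by $\A_b$ the set of such $\pi$ which take values in $\C$ and for which $X^\pi$ is bounded.
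\end{definition}

Let $\Gamma=\mathcal E(-\theta\cdot W)$ and $d\PP^\theta=\Gamma_Td\PP$. Under $\PP^\theta$, the process $W^\theta=W+\int_0^\cdot\theta_sds$ is a Brownian motion and every $X^\pi$ is a local martingale. Since $\theta$ is bounded, $(\log\Gamma)^*\in L^{\exp}$. By the Cauchy--Schwarz inequality, a variable therefore has moments of all orders under $\PP$ if and only if it has them under $\PP^\theta$. We put $\kappa=\frac12T|\theta|_\infty^2$.

\begin{lemma}\label{jensen}
For $\xi\in L^{\exp}$, $\pi\in\A_b$ and $t\le T$,
\[
\E\big[e^{\xi-\alpha(X^\pi_T-X^\pi_t)}\,\big|\,\F_t\big]\ \ge\ \exp\big(\E^\theta[\xi\,|\,\F_t]-\kappa\big).
\]
\end{lemma}

\begin{proof}
By Bayes' rule, the left-hand side equals
\[
\E^\theta\Big[\exp\Big(\xi-\alpha(X^\pi_T-X^\pi_t)+\int_t^T\theta_sdW^\theta_s-\frac12\int_t^T\theta_s^2ds\Big)\,\Big|\,\F_t\Big].
\]
Both $X^\pi$, which is bounded, and $\theta\cdot W^\theta$ are $\PP^\theta$-martingales. Jensen's inequality gives the claim.
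\end{proof}

\section{The quadratic BSDE with jumps}

\subsection{The generators}

For a measurable function $u$, let
\[
|u|_\alpha=\int g_\alpha(u(x))\,n(dx)\in[0,\infty],\qquad g_\alpha(y)=\frac{e^{\alpha y}-1-\alpha y}{\alpha}.
\]
The two generators of \cite{Mor} are
\begin{align*}
f(s,z,u)&=\inf_{c\in\C}\Big(\frac\alpha2\Big|c\sigma_s-z-\frac{\theta_s}{\alpha}\Big|^2+|u-c\beta_s|_\alpha\Big)-\theta_sz-\frac{\theta_s^2}{2\alpha},\\
\tilde f(s,z,u)&=f\Big(s,z-\frac{\theta_s}\alpha,u\Big)-f\Big(s,-\frac{\theta_s}\alpha,0\Big).
\end{align*}
Expanding the square gives
\begin{equation}\label{f}
f(s,z,u)=\inf_{c\in\C}\Big(\frac\alpha2|z-c\sigma_s|^2+|u-c\beta_s|_\alpha-cb_s\Big).
\end{equation}
Since $0\in\C$, we have $f(s,-\theta_s/\alpha,0)=\theta_s^2/(2\alpha)$ and
\begin{equation}\label{growth}
-\theta_sz-\frac{\theta_s^2}{2\alpha}\ \le\ f(s,z,u)\ \le\ \frac\alpha2|z|^2+|u|_\alpha .
\end{equation}

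\subsection{Statement of the results}

The following statement contains both parts of \cite[Theorem 1]{Mor}. The set $\C$ need not be bounded, closed or convex.

\begin{theorem}\label{main}
\textup{(i)} If $B\in L^{\exp}$, each of the BSDEs with parameters $(\tilde f,B)$ and $(f,B)$ has a solution with $Y^*\in L^{\exp}$ and $(Z,U)\in L^2(W)\times L^2(\Nt)$. In particular, $\exp(Y)\in\mathcal S^p$ for every $p\in(0,\infty)$.

\textup{(ii)} If $B$ is bounded, the BSDE with parameters $(f,B)$ has a solution in $\mathcal S^\infty\times L^2(W)\times L^2(\Nt)$.
\end{theorem}

We shall use two standard consequences of It\^o's formula. Both are proved in the appendix.

\begin{lemma}\label{expo}
Let $M=Z\cdot W+U\cdot\Nt$ be as in \textup{(b)}, and suppose that $t\mapsto\sup_{s\le t}e^{\alpha|\Delta M_s|}$ is locally integrable. Then $H=\int_0^\cdot(\frac\alpha2|Z_s|^2+|U_s|_\alpha)ds$ is finite on $[0,T]$, and
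\[
e^{\alpha(M-H)}=\mathcal E\big(\alpha Z\cdot W+(e^{\alpha U}-1)\cdot\Nt\big)
\]
is a local martingale.
\end{lemma}

\begin{lemma}\label{energy}
Let $(Y,Z,U)$ solve a BSDE with generator $f$, with $Y^*\in L^2$. For every stopping time $\rho\le T$,
\[
\E\Big[\int_\rho^T\big(|Z_s|^2+\|U_s\|^2\big)ds\,\Big|\,\F_\rho\Big]\le C\big(1+\E[(Y^*)^2\,|\,\F_\rho]\big),
\]
where $C$ depends only on $\alpha$, $T$ and $|\theta|_\infty$.
\end{lemma}

\subsection{Proof of the existence theorem}

Fix $B\in L^{\exp}$. Step 1 defines $Y$ from the value process. Step 2 shows that $Y$ solves the BSDE with parameters $(f,B)$ up to a nondecreasing process $A$. Step 3 shows that $A=0$, and Step 4 passes from $f$ to $\tilde f$.

\subsubsection{Step 1: the value process}

Set
\[
J_t(\pi)=\E\big[e^{\alpha(B-X^\pi_T+X^\pi_t)}\,\big|\,\F_t\big],\qquad V_t=\essinf_{\pi\in\A_b}J_t(\pi).
\]
Then $V_T=e^{\alpha B}$. Lemma \ref{jensen} and the choice $\pi=0$ give
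\begin{equation}\label{bounds}
\exp\big(\alpha\E^\theta[B\,|\,\F_t]-\kappa\big)\ \le\ V_t\ \le\ \E[e^{\alpha B}\,|\,\F_t].
\end{equation}

We first check that
\begin{equation}\label{dpp}
Ve^{-\alpha X^\pi}\ \text{is a submartingale for every }\pi\in\A_b.
\end{equation}
If $\pi,\pi'\in\A_b$ and $G\in\F_t$, the process equal to $\pi'$ on $(t,T]\times G$ and to $\pi$ elsewhere is in $\A_b$. Taking $G=\{J_t(\pi')<J_t(\pi)\}$ shows that the family $(J_t(\pi))_{\pi\in\A_b}$ is stable under pairwise minima. Hence $J_t(\pi^k)\downarrow V_t$ for some sequence $(\pi^k)$ in $\A_b$. For $s\le t$, using $\pi$ up to time $t$ and $\pi^k$ afterwards gives
\[
V_se^{-\alpha X^\pi_s}\le\E\big[J_t(\pi^k)e^{-\alpha X^\pi_t}\,\big|\,\F_s\big].
\]
Letting $k\to\infty$ proves (\ref{dpp}).

In particular $V$ is a submartingale. Its right limits along the rationals, with $V_{T+}=V_T$, form an adapted c\`adl\`ag process, and $V_t\le V_{t+}$ a.s. \cite[Proposition 1.3.14]{KS}. Conversely, each $J(\pi)$ is $e^{\alpha X^\pi}$ times a martingale, so it has a c\`adl\`ag version. Thus $V_{t+}\le J_t(\pi)$ for all $\pi\in\A_b$, and $V_{t+}\le V_t$ a.s. We may therefore take $V$ c\`adl\`ag, with (\ref{bounds}) valid for all $t$ simultaneously.

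By (\ref{bounds}), the paths of $V$ are bounded away from $0$, so
\[
Y=\frac1\alpha\log V
\]
is a semimartingale, with $Y_T=B$. By (\ref{bounds}) and Jensen's inequality,
\[
e^{\alpha|Y_t|}\le\E[e^{\alpha B}\,|\,\F_t]+e^\kappa\,\E^\theta[e^{-\alpha B}\,|\,\F_t].
\]
Doob's $L^p$ inequalities under $\PP$ and $\PP^\theta$ now give $Y^*\in L^{\exp}$. If $B$ is bounded, (\ref{bounds}) shows that $Y$ is bounded.

\subsubsection{Step 2: an inequality for the drift}

By (a), $Y=Y_0+M-K$, where $K$ is predictable, of finite variation and locally bounded. Since $Y^*\in L^2$, the local martingale $M$ is locally square integrable. By (b), $M=Z\cdot W+U\cdot\Nt$. For $c\in\R$, put
\[
F_s(c)=\frac\alpha2|Z_s-c\sigma_s|^2+|U_s-c\beta_s|_\alpha-cb_s,\qquad f_s=f(s,Z_s,U_s).
\]
By (\ref{f}), $f_s=\inf_{c\in\C}F_s(c)$. Our goal is to prove $dK_s=f_sds$.

Let $\pi$ be any bounded predictable process, and let
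\[
M^\pi=(Z-\pi\sigma)\cdot W+(U-\pi\beta)\cdot\Nt .
\]
Lemma \ref{expo} applies to $M^\pi$, because $|\Delta M^\pi|\le2Y^*+|\Delta K|+|\pi\beta|_\infty$. It shows that $\int_0^T|F_s(\pi_s)|ds<\infty$ a.s., and that
\[
L^\pi_t=\exp\Big(\alpha M^\pi_t-\alpha\int_0^t\big(F_s(\pi_s)+\pi_sb_s\big)ds\Big)
\]
is a local martingale. Since $Y-X^\pi=Y_0+M^\pi-K-\int_0^\cdot\pi_sb_sds$, we obtain
\begin{equation}\label{factor}
e^{\alpha(Y-X^\pi)}=e^{\alpha Y_0}L^\pi e^{\alpha A^\pi},\qquad A^\pi_t=\int_0^tF_s(\pi_s)ds-K_t .
\end{equation}
As $A^\pi$ is predictable and of finite variation, integration by parts reads
\[
d\big(L^\pi e^{\alpha A^\pi}\big)=e^{\alpha A^\pi}dL^\pi+L^\pi_-\,d\big(e^{\alpha A^\pi}\big).
\]
The first term is a local martingale, the second is predictable and of finite variation, and $L^\pi_->0$. By (\ref{dpp}) and (a), $A^\pi$ is therefore nondecreasing whenever $\pi\in\A_b$.

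Let $c\in\C$ and $\tau_k=\inf\{t:|R_t|>k\}\wedge T$. Since $0\in\C$ and $R$ has bounded jumps, $c\mathbf 1_{[0,\tau_k]}$ belongs to $\A_b$. Almost surely $\tau_k=T$ for large $k$, so
\begin{equation}\label{each}
dK_s\le F_s(c)\,ds\quad\text{as measures on }[0,T],\quad\text{a.s.}
\end{equation}

For almost every $(s,\omega)$, the convex function $F_s$ is finite at all integers, as we saw above by allowing any bounded $\pi$. It is then finite and continuous on $\R$. Thus $f_s=\inf_{c\in\C_0}F_s(c)$ a.e., where $\C_0$ is a countable dense subset of $\C$. In particular $(f_s)$ has a predictable version, and $\int_0^T|f_s|ds<\infty$ a.s. by (\ref{growth}).

Outside one null set, (\ref{each}) holds for all $c\in\C_0$. The singular part of $dK$ is then nonpositive, and the density of its absolutely continuous part is at most $f_s$. We conclude that
\begin{equation}\label{A}
A=\int_0^\cdot f_sds-K\ \text{ is nondecreasing, and }\ 0\le A\le A^\pi\ \text{ for all }\pi\in\A_b .
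\end{equation}

\subsubsection{Step 3: the inequality is an equality}

Let $\eta=1-e^{-\alpha A_T}\in[0,1)$ and $\pi\in\A_b$. By (\ref{factor}) and (\ref{A}), $V_0L^\pi\le Ve^{-\alpha X^\pi}$. The right-hand side has an integrable supremum, so $L^\pi$ is a true martingale. Hence
\[
V_0=\E\big[e^{\alpha(B-X^\pi_T)}e^{-\alpha A^\pi_T}\big]\le\E\big[e^{\alpha(B-X^\pi_T)}(1-\eta)\big],
\]
which means that
\[
\E\big[e^{\alpha(B-X^\pi_T)}\eta\big]\le J_0(\pi)-V_0 .
\]
Fix $\lambda>0$ and apply Lemma \ref{jensen} at $t=0$ with $\xi=\alpha B+\log(1+\lambda\eta)$:
\begin{align*}
\exp\big(\alpha\E^\theta[B]+\E^\theta[\log(1+\lambda\eta)]-\kappa\big)
&\le\E\big[e^{\alpha(B-X^\pi_T)}(1+\lambda\eta)\big]\\
&\le J_0(\pi)+\lambda\big(J_0(\pi)-V_0\big).
\end{align*}
The left-hand side does not depend on $\pi$, and $\inf_{\pi\in\A_b}J_0(\pi)=V_0$. Therefore
\[
\E^\theta[\log(1+\lambda\eta)]\le\log V_0+\kappa-\alpha\E^\theta[B]\qquad\text{for every }\lambda>0 .
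\]
Letting $\lambda\to\infty$, monotone convergence forces $\eta=0$ a.s. Thus $A_T=0$, and $A\equiv0$ by (\ref{A}).

\subsubsection{Step 4: conclusion}

We have shown that $K=\int_0^\cdot f_sds$, so $(Y,Z,U)$ solves the BSDE with parameters $(f,B)$. Lemma \ref{energy} with $\rho=0$ gives $(Z,U)\in L^2(W)\times L^2(\Nt)$. Together with the bounds of Step 1, this proves (ii), and (i) for the generator $f$.

For $\tilde f$ we use the change of variables of \cite{Mor} in the opposite direction. Given $B\in L^{\exp}$, the variable $\bar B=B+\frac1\alpha\log\Gamma_T$ is in $L^{\exp}$. Let $(\bar Y,\bar Z,U)$ be the solution just constructed for $(f,\bar B)$, and set
\[
Y=\bar Y-\frac1\alpha\log\Gamma,\qquad Z=\bar Z+\frac\theta\alpha .
\]
Then $Y_T=B$, $Y^*\in L^{\exp}$, $Z\in L^2(W)$, and
\[
dY_s=-\Big(f\Big(s,Z_s-\frac{\theta_s}\alpha,U_s\Big)-\frac{\theta_s^2}{2\alpha}\Big)ds+Z_sdW_s+\int U_s(x)\Nt(ds,dx).
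\]
The drift is $-\tilde f(s,Z_s,U_s)$, which completes the proof of Theorem \ref{main}.\qed

\section{Application to the utility maximization problem}

For completeness we also recover \cite[Theorem 2]{Mor}, by the verification argument of \cite{HIM,Mor}. In this section $\C$ is compact and $B$ is bounded. The admissible set $\A$ consists of the predictable $\C$-valued $\pi$ such that $X^\pi$ is an $\mathcal H^2$ semimartingale and the family $\{e^{-\alpha X^\pi_\tau}:\tau\text{ a stopping time}\}$ is uniformly integrable.

\begin{theorem}
Let $(Y,Z,U)$ be a solution as in Theorem \ref{main}\,\textup{(ii)}, and define $F_s$ as in Step 2. For every $x\in\R$,
\[
\sup_{\pi\in\A}\E\big[-e^{-\alpha(x+X^\pi_T-B)}\big]=-e^{-\alpha(x-Y_0)},
\]
and the supremum is attained. A strategy $\pi\in\A$ is optimal if and only if $\pi_s$ minimizes $F_s$ over $\C$ for almost every $(s,\omega)$.
\end{theorem}

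The proof uses Kazamaki's criterion \cite{Kaz}. Call a martingale $\Lambda$ BMO if its jumps are bounded and $\E[\langle\Lambda\rangle_T-\langle\Lambda\rangle_\rho\,|\,\F_\rho]$ is bounded uniformly over stopping times $\rho$. The criterion states that $\mathcal E(\Lambda)$ is a uniformly integrable martingale if $\Lambda$ is BMO and $\Delta\Lambda\ge-1+\delta$ for some $\delta>0$.

\begin{proof}
Identity (\ref{factor}) holds with $K=\int_0^\cdot f_sds$, so $A^\pi=\int_0^\cdot(F_s(\pi_s)-f_s)ds\ge0$ for $\C$-valued $\pi$. If $\pi\in\A$, then $L^\pi$ is dominated by a multiple of $e^{-\alpha X^\pi}$ and is a true martingale. Hence
\[
\E\big[e^{\alpha(B-X^\pi_T)}\big]=e^{\alpha Y_0}\E\big[L^\pi_Te^{\alpha A^\pi_T}\big]\ge e^{\alpha Y_0},
\]
with equality if and only if $A^\pi_T=0$ a.s. It remains to find an admissible minimizer.

Let $\hat\pi_s$ be the smallest minimizer of $F_s$ on $\C$, with $\hat\pi_s=0$ on the predictable null set where $F_s$ is not finite on $\R$. This process is predictable: off that set, $\hat\pi_s\le a$ holds exactly when the infimum of $F_s$ over $\C\cap(-\infty,a]$ equals $f_s$.

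Since $\Delta Y=\Delta M$, the predictable set $\{|U|>2|Y^*|_\infty\}$ is not charged by $N$, hence not by its compensator. So $U$ and $U-\hat\pi\beta$ are bounded a.e. On bounded sets $g_\alpha(y)$ is comparable to $y^2$. The inequality $F_s(\hat\pi_s)\le F_s(0)$ thus gives
\[
d\langle M^{\hat\pi}\rangle_s\le C\big(ds+d\langle M\rangle_s\big)
\]
for some constant $C$. By Lemma \ref{energy}, $M$ and $M^{\hat\pi}$ are BMO. In particular $X^{\hat\pi}=M-M^{\hat\pi}+\int_0^\cdot\hat\pi_sb_sds$ is in $\mathcal H^2$. By Lemma \ref{expo}, $L^{\hat\pi}$ is the stochastic exponential of
\[
\alpha(Z-\hat\pi\sigma)\cdot W+\big(e^{\alpha(U-\hat\pi\beta)}-1\big)\cdot\Nt ,
\]
which is BMO with jumps bounded away from $-1$. So $L^{\hat\pi}$ is a uniformly integrable martingale. Finally $e^{-\alpha X^{\hat\pi}}=e^{\alpha(Y_0-Y)}L^{\hat\pi}$ with $Y$ bounded, and therefore $\hat\pi\in\A$.
\end{proof}

\section{Conclusion}

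The existence theorem of \cite{Mor} follows from the submartingale property of the value process and from Lemma \ref{jensen}, which is used twice: first to bound the value process from below, and then to identify its drift. Neither the mass of the L\'evy measure nor the compactness of the constraint set enters that proof. The argument does rely on the control representation of the generator, so it is not a substitute for the results on general quadratic generators cited in the introduction.

\section{Appendix}

\subsection*{A1: Proof of Lemma \ref{expo}}

The nondecreasing process $D_t=\sum_{s\le t}g_\alpha(\Delta M_s)$ is finite, because $\sum_{s\le T}|\Delta M_s|^2<\infty$ and $g_\alpha(y)=O(y^2)$ on bounded sets. Its jumps are at most $\alpha^{-1}e^{\alpha|\Delta M|}$, so it is locally integrable. Its compensator $\int_0^\cdot|U_s|_\alpha ds$ is therefore finite, and so is $H$. It\^o's formula for $L=e^{\alpha(M-H)}$ gives
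\[
dL_t=\alpha L_{t-}\big(dM_t+dD_t-|U_t|_\alpha dt\big).
\]
Thus $L$ is the stochastic exponential of the local martingale
\[
\alpha\big(M+g_\alpha(U)\cdot\Nt\big)=\alpha Z\cdot W+(e^{\alpha U}-1)\cdot\Nt ,
\]
as claimed.\qed

\subsection*{A2: Proof of Lemma \ref{energy}}

Write $M=Z\cdot W+U\cdot\Nt$ and $f_s=f(s,Z_s,U_s)$. Fix $G\in\F_\rho$ with $\PP(G)>0$ and an integer $k$. Put
\begin{gather*}
\tau=\inf\{t\ge\rho:\langle M\rangle_t-\langle M\rangle_\rho\ge k\}\wedge T,\\
y^2=\E[(Y^*)^2\,|\,G],\qquad m^2=\E[\langle M\rangle_\tau-\langle M\rangle_\rho\,|\,G]\le k .
\end{gather*}
Since $|f_s|=f_s+2f_s^-$, the equation and the lower bound in (\ref{growth}) give
\[
\int_\rho^\tau|f_s|ds\le Y_\rho-Y_\tau+M_\tau-M_\rho+\int_\rho^\tau\Big(2|\theta_sZ_s|+\frac{\theta_s^2}\alpha\Big)ds .
\]
The norm of this variable in $L^2(\PP(\cdot\,|\,G))$ is at most $2y+C_0(1+m)$, where $C_0$ depends only on $\alpha$, $T$ and $|\theta|_\infty$. By It\^o's formula,
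\[
[M]_\tau-[M]_\rho=Y_\tau^2-Y_\rho^2+2\int_\rho^\tau Y_sf_sds-2\int_\rho^\tau Y_{s-}dM_s .
\]
The last integral has mean zero given $G$, since $\int_\rho^\tau Y_{s-}^2d\langle M\rangle_s\le k(Y^*)^2$. The Cauchy--Schwarz inequality then yields
\[
m^2\le y^2+2y\big(2y+C_0(1+m)\big).
\]
Hence $m^2\le C(1+y^2)$, with $C$ independent of $k$, $\rho$ and $G$. Letting $k\to\infty$ proves the lemma, as $G\in\F_\rho$ was arbitrary.\qed

\end{document}
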